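\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[Pulling the Legendre polytope]
{A short proof that pulling the Legendre polytope yields
Simion's type $B$ associahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Ehrenborg, Hetyei
and Readdy which identifies Simion's type~$B$ associahedron with a pulling
triangulation of the boundary of the Legendre polytope. The proof covers
all of their pulling orders. It consists of checking that noncrossing sets
of diagonals obey the recursion that defines pulling. The flag property of
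pulling triangulations, on which the original proof rests, is not used and
follows from the same induction.
\end{abstract}

\maketitle

\section{Introduction}

Triangulations of root polytopes are closely tied to noncrossing
structures, a connection that goes back to Gelfand, Graev and
Postnikov~\cite{GGP}. Cori and Hetyei~\cite{Cori-Hetyei} noticed that
Simion's type~$B$ associahedron $\Gamma_{n}^{B}$~\cite{Simion} shares its
$f$-vector with the pulling triangulations of the boundary of the Legendre
polytope~$P_{n}$~\cite{Cho,Hetyei}. Ehrenborg, Hetyei and
Readdy~\cite[Theorem~6.1]{EHR} accounted for this by exhibiting a family of
pulling orders, each of which produces $\Gamma_{n}^{B}$.

Their proof has three stages. They first show that all pulling
triangulations of $\partial P_{n}$ are flag. They then pass from diagonals
to pairs of circular arcs, to arcs on a smaller circle, and finally to
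arrows, and sort the crossing pairs of arrows into four types. Lastly, they
match these types against the six orderings of the indices of a square
face.

Other routes to the same triangulation are known. Ceballos, Padrol and
Sarmiento~\cite{CPS} project a regular triangulation of a product of two
simplices. Jevti\'c, Jeli\'c and \v{Z}ivaljevi\'c~\cite{JJZ} prove that the
natural piecewise linear map from $\Gamma_{n}^{B}$ to $\partial P_{n}$ is a
homeomorphism. Ehrenborg, Hetyei and Readdy~\cite{EHR-uniform} use the
matching ensembles of Oh and Yoo. These three arguments show that one has a
triangulation, which leaves the further task of identifying it with a
pulling triangulation.

In this paper we derive the full theorem from the definition of pulling and
one observation. In any face of $\partial P_{n}$, the first arrow $(x,y)$
crosses no other arrow, while each other arrow leaving $x$ crosses each
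other arrow entering~$y$. Hence the noncrossing sets in the face form a
cone with apex $(x,y)$ over the noncrossing sets in the opposite facets,
and this is the pulling recursion. The flag theorem, the four types and the
six orderings are all avoided. We never have to verify that simplices are
nondegenerate, meet properly or cover the boundary.

Several ingredients are borrowed. The encoding of diagonals by arcs and
arrows is that of~\cite{EHR}, except that we draw the arcs on a line.
Lemmas~\ref{lemma_faces} and~\ref{lemma_overlap} are versions
of~\cite[Lemma~2.2 and Theorem~4.3]{EHR}, and we prove both. Splitting off
the first vertex of a product of simplices is the classical way to see that
staircase triangulations are pulling triangulations;
see~\cite[Section~6.2]{DRS}. It also drives the proof of the flag theorem
in~\cite{EHR}. The analogous pulling statement for the positive roots is
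due to Hetyei~\cite{Hetyei}. More recently, Berggren et
al.~\cite[Section~2.1]{Berggren} used a cone point condition to recognize
when a complex already known to be a triangulation arises by pulling. The
saving here comes from splitting off the first vertex directly in the
abstract complex~$\Gamma_{n}^{B}$.

Section~\ref{section_preliminaries} collects the definitions and
Section~\ref{section_arc} describes crossings in terms of intervals. The
theorem is proved in Section~\ref{section_main}. In
Section~\ref{section_other}, which the proof does not depend on, we apply
the same argument to other pulling orders. We close with a question.

\section{Preliminaries}
\label{section_preliminaries}

Throughout, $n \geq 1$ and $N = n+1$. The elements of $\{1,2,\ldots,N\}$
are called {\em nodes}, and $[a,b]$ denotes the set of integers
$\{a,a+1,\ldots,b\}$.

\subsection{Simion's type $B$ associahedron}

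Number the vertices of a regular $2N$-gon clockwise by the integers
modulo~$2N$, so that $\overline{i} = i+N$ is opposite to~$i$. A {\em
$B$-diagonal} is the orbit of a diagonal under the half-turn
$i \longmapsto \overline{i}$. Two diagonals {\em cross} if they have four
distinct endpoints which alternate around the polygon. Two $B$-diagonals
cross if a diagonal of one crosses a diagonal of the other. The faces of
$\Gamma_{n}^{B}$ are the sets of $B$-diagonals in which no two cross.

\subsection{The Legendre polytope}

For distinct nodes $x$ and $y$, the {\em arrow} $(x,y)$ with {\em tail} $x$
and {\em head} $y$ is the point $e_{y}-e_{x}$ of $\Rrr^{N}$. It is {\em
forward} if $x<y$ and {\em backward} if $x>y$. The {\em Legendre polytope}
$P_{n}$ is the convex hull of all arrows. We identify faces and simplices
with their vertex sets, and we regard the empty set as a face. It is the
only facet of a vertex.

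\begin{lemma}
\label{lemma_faces}
The nonempty faces of $\partial P_{n}$ are the sets $I \times J$, where $I$
and $J$ are disjoint nonempty sets of nodes. Given $(x,y) \in I \times J$,
a subset of $I \times J$ lies in a facet of $I \times J$ avoiding $(x,y)$
exactly when it has no arrow with tail $x$ or has no arrow with head~$y$.
\end{lemma}
\begin{proof}
The linear functional with coefficients $c_{1},\ldots,c_{N}$ takes the
value $c_{j}-c_{i}$ at the arrow $(i,j)$. If all coefficients are equal, it
vanishes on $P_{n}$. Otherwise the arrows maximizing it form the set
$I \times J$, where $I$ indexes the smallest coefficients and $J$ the
largest. Every pair of disjoint nonempty sets occurs in this way, and in
particular every arrow is a vertex. The facets of $I \times J$ are its
maximal proper subfaces, so those avoiding $(x,y)$ are the
inclusion-maximal sets among $(I-\{x\}) \times J$ and
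$I \times (J-\{y\})$.
\end{proof}

\subsection{Pulling triangulations}

We use Hudson's construction~\cite[Lemma~1.4]{Hudson} in the form adopted
in~\cite{EHR}. If $\PP$ is a polytopal complex, then $\PP - v$ is the
subcomplex of faces avoiding the vertex~$v$, and $\PP(F)$ is the subcomplex
of faces lying in the face~$F$.

\begin{definition}[Hudson]
\label{definition_pull}
Fix a linear order on the vertices of $\PP$. If $\PP$ has no vertices, its
pulling triangulation $\triangle(\PP)$ is $\{\emptyset\}$. If $\PP$ has
first vertex $v$, then
$$
\triangle(\PP) = \triangle(\PP - v) \cup
\bigcup_{F} \{ G \cup \{v\} \: : \: G \in \triangle(\PP(F)) \} .
$$
Here $F$ ranges over the faces which avoid $v$ and are facets of a maximal
face of $\PP$ containing~$v$. Subcomplexes inherit the order.
\end{definition}

\section{Arcs on a line}
\label{section_arc}

In this section we match $B$-diagonals with arrows. The endpoints of a
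diagonal are between $2$ and $N$ steps apart. Thus every diagonal can be
written as $\{a,b+1\}$ for integers $a$ and $b$ with $0 < b-a < N$, and
every such pair of integers gives a diagonal. We call the interval $[a,b]$
an {\em arc} of the $B$-diagonal containing $\{a,b+1\}$. The arcs of a
$B$-diagonal, whether or not it is a diameter, are the translates of any
one of them by the multiples of~$N$. They are pairwise disjoint, since
$b-a<N$.

\begin{definition}[Ehrenborg--Hetyei--Readdy]
\label{definition_arrow}
The $B$-diagonal with arc $[a,b]$ is represented by the arrow $(x,y)$,
where $x \equiv b$ and $y \equiv a$ modulo~$N$.
\end{definition}

This is the map of~\cite[Definition~5.1]{EHR}. It is a bijection: a
backward arrow $(x,y)$ represents the $B$-diagonal with arc $[y,x]$, and a
forward arrow $(x,y)$ the one with arc $[y,x+N]$. For example, if $N=8$
then the $B$-diagonal containing $\{6,\overline{4}\} = \{6,12\}$ has the
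arc $[6,11]$ and the arrow $(3,6)$. From now on we identify $B$-diagonals
with arrows. In particular, two arrows {\em cross} when their $B$-diagonals
do.

Two intervals {\em overlap} if, in some order, they are $[a,b]$ and $[c,d]$
with $a < c \leq b < d$.

\begin{lemma}
\label{lemma_overlap}
Two arrows cross if and only if an arc of one overlaps an arc of the other.
Consequently, every noncrossing set of arrows lies in a face
of~$\partial P_{n}$.
\end{lemma}
\begin{proof}
If arcs $[a,b]$ and $[c,d]$ satisfy $a < c \leq b < d$, then
$d-a \leq 2N-2$. Hence $a < c < b+1 < d+1 < a+2N$, and the diagonals
$\{a,b+1\}$ and $\{c,d+1\}$ cross. Conversely, suppose that these diagonals
cross. Modulo $2N$, one of $c$ and $d+1$ lies strictly between $a$ and
$b+1$, and the other lies outside $[a,b+1]$. After translating $[c,d]$ by a
multiple of $2N$, we have $a<c<b+1<d+1$ or $c<a<d+1<b+1$. Either way the
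arcs overlap.

If the tail of one arrow is the head of another, then they have arcs
$[a,b]$ and $[b,d]$, which overlap. So the tails and the heads of a
noncrossing set form disjoint sets, and Lemma~\ref{lemma_faces} applies.
\end{proof}

\section{The type $B$ associahedron and the pulling recursion}
\label{section_main}

We now prove the main result of~\cite{EHR}.

\begin{theorem}[Ehrenborg--Hetyei--Readdy]
\label{theorem_main}
Order the arrows linearly in any way such that:
\begin{enumerate}[(1)]
\item Every backward arrow precedes every forward arrow.
\item Among forward arrows, $(x,y)$ precedes $(x',y')$ if
$[x,y] \subsetneq [x',y']$.
\item Among backward arrows, $(x,y)$ precedes $(x',y')$ if
$[y,x] \subsetneq [y',x']$.
\end{enumerate}
Then the faces of $\triangle(\partial P_{n})$ are exactly the noncrossing
sets of arrows. That is, Definition~\ref{definition_arrow} gives an
isomorphism from $\Gamma_{n}^{B}$ to this pulling triangulation.
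\end{theorem}

The order enters only through the next lemma, which is illustrated in
Figure~\ref{figure_cases}.

\begin{lemma}
\label{lemma_first}
For such an order, let $v = (x,y)$ be the first arrow of a face
$I \times J$.
\begin{enumerate}[(a)]
\item The arrow $v$ crosses no arrow of $I \times J$.
\item If $x' \in I-\{x\}$ and $y' \in J-\{y\}$, then $(x,y')$ crosses
$(x',y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We test crossings with Lemma~\ref{lemma_overlap}. Suppose first that $v$ is
backward. No node $z \in I \cup J$ satisfies $y<z<x$, for otherwise the
face would contain $(z,y)$ or $(x,z)$, which precede $v$ by~(3). An arc
overlapping $[y,x]$ starts in $[y+1,x]$ or ends in $[y,x-1]$. Its arrow
therefore has its head outside $J$ or its tail outside~$I$. By translation
the same holds for all arcs of $v$, proving~(a). For~(b), take the arcs
$[a,x]$ of $(x,y')$ and $[y,b]$ of $(x',y)$. Since neither $y'$ nor $x'$
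lies in $[y,x]$, we have $a<y<x<b$, so these arcs overlap.

Suppose next that $v$ is forward. By~(1) the face has no backward arrow, so
$\max(I) < \min(J)$. By~(2) we then have $x = \max(I)$ and $y = \min(J)$.
For every $(i,j) \in I \times J$ this gives $[j,i+N] \subseteq [y,x+N]$.
Hence each arc of $(i,j)$ lies in one arc of $v$ and is disjoint from the
others, proving~(a). For~(b), the arcs $[y,x'+N]$ and $[y',x+N]$ overlap,
since $y<y'<x'+N<x+N$.
\end{proof}

\begin{figure}[t]
\begin{tikzpicture}[xscale=1.25,yscale=0.5]
\draw[very thick] (1,3) -- (2,3) node[right] {\small $v$};
\draw (0,2) -- (2,2) node[right] {\small $(x,y')$};
\draw (1,1) -- (3,1) node[right] {\small $(x',y)$};
\node at (0,0) {\small $a$};
\node at (1,0) {\small $y$};
\node at (2,0) {\small $x$};
\node at (3,0) {\small $b$};
\draw[very thick] (5,3) -- (8,3) node[right] {\small $v$};
\draw (6,2) -- (8,2) node[right] {\small $(x,y')$};
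\draw (5,1) -- (7,1) node[right] {\small $(x',y)$};
\node at (5,0) {\small $y$};
\node at (6,0) {\small $y'$};
\node at (7,0) {\small $x'{+}N$};
\node at (8,0) {\small $x{+}N$};
\end{tikzpicture}
\caption{The arcs in Lemma~\ref{lemma_first} when $v$ is backward (left)
and forward (right).}
\label{figure_cases}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
For a subcomplex $\PP$ of $\partial P_{n}$, let $\Gamma(\PP)$ be the family
of noncrossing sets that lie in a face of~$\PP$. By
Lemma~\ref{lemma_overlap} we have
$\Gamma(\partial P_{n}) = \Gamma_{n}^{B}$. We show that
$\triangle(\PP) = \Gamma(\PP)$ by induction on the number of vertices
of~$\PP$. If there are none, both sides equal $\{\emptyset\}$.

Let $v=(x,y)$ be the first vertex of $\PP$. It is then the first vertex of
each face of $\PP$ containing it. By Definition~\ref{definition_pull} and
the induction hypothesis, $\triangle(\PP)$ consists of
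\begin{enumerate}[(i)]
\item the sets in $\Gamma(\PP-v)$, and
\item the sets $G \cup \{v\}$, where $G$ is a noncrossing subset of a facet
$F \not\ni v$ of a maximal face containing~$v$.
\end{enumerate}
All of these sets belong to $\Gamma(\PP)$, by Lemma~\ref{lemma_first}(a).

Conversely, let $S$ be a noncrossing subset of a maximal face $I \times J$
of~$\PP$. If $v \notin I \times J$, then $S$ is of kind~(i). If
$v \in I \times J$, put $G = S-\{v\}$. By Lemma~\ref{lemma_first}(b), the
set $G$ cannot contain both an arrow with tail $x$ and an arrow with
head~$y$. By Lemma~\ref{lemma_faces} it lies in a facet of $I \times J$
avoiding~$v$. Thus $S$ is of kind~(i) if $v \notin S$, and of kind~(ii) if
$v \in S$.
\end{proof}

\section{Other pulling orders}
\label{section_other}

In this section we record two by-products. The first concerns a family of
orders which is invariant under rotating the polygon. For $n \geq 2$ none
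of them satisfies condition~(2), since they place $(1,3)$ before $(1,2)$.

\begin{corollary}
Suppose that an arrow $u$ precedes an arrow $w$ whenever an arc of $u$ is
properly contained in an arc of~$w$. Then
$\triangle(\partial P_{n}) = \Gamma_{n}^{B}$. In particular, one may pull
the $B$-diagonals from shortest to longest, breaking ties arbitrarily.
\end{corollary}
\begin{proof}
It suffices to prove Lemma~\ref{lemma_first} for such an order. Relabeling
the nodes cyclically translates all arcs, so it preserves both the
hypothesis and the crossing relation. We may thus assume that $y=1$. Then
$v$ is backward, and that case of the proof used only condition~(3), which
follows from the hypothesis.
\end{proof}

The second by-product is~\cite[Theorem~3.1]{EHR}.

\begin{corollary}[Ehrenborg--Hetyei--Readdy]
For every linear order on the arrows, $\triangle(\partial P_{n})$ is flag,
that is, all of its minimal nonfaces are pairs.
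\end{corollary}
\begin{proof}
Say that $(x,y')$ and $(x',y)$ {\em conflict} if the tail of one is the
head of the other, or if the four nodes are distinct and neither arrow is
first in $\{x,x'\} \times \{y,y'\}$. By Lemma~\ref{lemma_faces}, a
conflict-free set lies in a face of $\partial P_{n}$. The first arrow of a
face is also first in every subface containing it, so
Lemma~\ref{lemma_first} holds with conflicts in place of crossings. The
induction proving Theorem~\ref{theorem_main} used nothing else about
crossings. Hence $\triangle(\partial P_{n})$ consists of the conflict-free
sets.
\end{proof}

\section{Concluding Remarks}

We have not revisited the results of~\cite{EHR} on Cho's decomposition and
on Delannoy paths, which are separate from the pulling theorem.

Our induction is short because in each face of $\partial P_{n}$ a vertex is
avoided by at most two facets. Is there a counterpart of
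Lemma~\ref{lemma_first} for the root polytopes of the other classical
types?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\book}[4]{{\sc #1,} ``#2,'' #3, #4.}
\newcommand{\preprint}[3]{{\sc #1,} #2, arXiv:#3.}

\end{document}
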